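\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\Ci}{\mathcal{C}_\infty}
\newcommand{\Poly}{\mathsf{Poly}^{\perp}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\scl}{sc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}

\title{The symmetric diagonal of a polytope}
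\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every polytope in a Euclidean space a canonical diagonal, together with all its higher coherences for commutativity and associativity. The coefficients are Gaussian integrals over the normal fans of fiber polytopes. The construction involves no choice, and it is strictly compatible with faces, isometries and orthogonal products. It yields closed formulas for a strictly symmetric and coherently associative tensor product of $\Ai$-algebras, of their homotopy traces, and of symmetric homotopy operads. It also extends the intersection product of polyhedral chains in general position to a local $\Ci$-structure which is defined everywhere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper does three things. It constructs a canonical product, commutative and associative up to all higher homotopies, on polyhedral chains in arbitrary position (Theorems~\ref{thm:cones} and~\ref{thm:intersection}). It deduces a coherent symmetric tensor product for the homotopy algebras governed by the associahedra and their relatives (Theorems~\ref{thm:polytopes} and~\ref{thm:tensor}). Finally, it expresses the whole structure by one formula (Theorem~\ref{thm:formula}).

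\bigskip

A universal formula for the tensor product of two $\Ai$-algebras amounts to a diagonal on the cellular chains of the associahedra. The first ones are due to Saneblidze--Umble \cite{SU} and Markl--Shnider \cite{MS}. Masuda, Thomas, Tonks and Vallette \cite{MTTV} obtained this diagonal geometrically, as a vertex of the fiber polytope \cite{BS} of the midpoint map $P\times P\to P$. Their method was extended to all polytopes by Laplante-Anfossi \cite{LA}, and applied to $\infty$-morphisms by Laplante-Anfossi and Mazuir \cite{LAM}. No diagonal of the associahedra is coassociative \cite[Theorem~13]{MS}. The authors of \cite{MTTV} therefore asked what monoidal structure the $\Ai$-algebras carry in the higher categorical sense, and they expected fiber polytopes to account for the defect. The problem of a homotopy \emph{symmetric} monoidal structure is raised in \cite{LAM}.

\bigskip

Two difficulties stand in the way of an explicit answer. First, a geometric diagonal depends on a generic vector. This vector breaks the symmetry between the factors, as well as the symmetries of the polytope, and the latter are needed for traces and for symmetric operads. Second, recording the higher homotopies as an $\Ai$-coalgebra is not enough. As Arkhipov and Poliakova point out \cite{AP}, such coalgebras do not form a monoidal category, so one cannot speak of an operad in them. They propose to look for a richer structure with a strict monoidal product, and they conjecture one for a class of polytopes which excludes the associahedra.

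\bigskip

We remove the first difficulty by replacing the generic vector with a Gaussian random vector. We remove the second by keeping the higher homotopies as differential forms on spaces of metric trees, instead of integrating them. The resulting structures, which we call \emph{$W$-coalgebras}, form a symmetric monoidal category. Our main result is that the cellular chains define a symmetric monoidal functor from Euclidean polytopes to $W$-coalgebras. In particular the associahedra form an operad in $W$-coalgebras, and so does every family whose faces split as orthogonal products. The $k$-fold diagonal itself is
\[
\Delta(P)=\sum_{F_1,\ldots,F_k}\Prob\Big(\bigcap_{i=1}^k\big(N(F_i)+\xi_i\big)\neq\emptyset\Big)\ F_1\otimes\cdots\otimes F_k\ ,
\]
where the dimensions of the faces $F_i$ add up to $\dim P$, the $N(F_i)$ are their normal cones, and the $\xi_i$ are independent standard Gaussian vectors. The higher homotopies are obtained by correlating the $\xi_i$ along a metric tree.

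\bigskip

The construction involves only cones, and this gives it a wider scope. The intersection of polyhedral chains is classically defined in general position. It was organized into a partially defined commutative algebra by McClure \cite{Mc}, see also Wilson \cite{Wi}, and it was extended to the chains of a cubical lattice by An, Lawrence and Sullivan \cite{ALS} using random displacements. We extend it to all the polyhedral chains of a flat manifold, canonically and locally. Dually, we obtain a symmetric $\Ci$-model for every polytopal cell. The existence of such models is due to Sullivan \cite{Su}; formulas were known for the interval \cite{LS}, for the simplices \cite{CG}, and for some cells of low dimension \cite{GL}.

\bigskip

Several ingredients are classical. Intersecting displaced normal cones is the rule of Fulton and Sturmfels \cite{FS}, and the probabilities displayed above are the common exterior angles of translative integral geometry \cite[Section~6.4]{SW}. Gaussian forms in families go back to Mathai and Quillen \cite{MQ}. Our homotopy is a Gaussian version of the averaged Poincar\'e operators of \cite{CM}, and it plays the role of Dupont's homotopy \cite{Du} in the transfer formulas of \cite{KS,CG}. Averaging over perturbations in order to restore a symmetry appears in \cite{Fu}.

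The mere existence of coherent structures follows from obstruction theory. Our contribution is a canonical one, given in closed form and strictly multiplicative. Its coefficients are real numbers, and characteristic zero cannot be avoided (Proposition~\ref{prop:char}). We treat homotopy traces, but we do not give a formula for the strictly cyclic tensor product of \cite{GZ}, whose existence is proved in \cite{AT}.

\subsection*{Layout}
Section~\ref{sec:problem} introduces the two categories we work with and states the problem. Section~\ref{sec:cones} constructs the products on polyhedral cones and on polyhedral chains. Section~\ref{sec:operad} applies them to polytopes and to operads. Section~\ref{sec:formula} proves the closed formula.

\subsection*{Conventions}
The ground field is $\RR$. Complexes are cohomologically graded, with chains in nonpositive degrees, and the Koszul sign rule is in force. We follow \cite{LV} for operads. The letter $V$ denotes a Euclidean space, which we identify with its dual. The letter $B$ denotes a compact manifold with corners, and $\Omega(B)$ is its algebra of smooth forms. Random vectors $\xi,\xi_e,\ldots$ are independent standard Gaussian vectors, and $\EE$ is the expectation. The Gaussian volume form of total mass $1$ on an oriented Euclidean space is denoted by $\gamma$. For a polytope $F$, we write $V_F$ for the direction space of its affine hull.

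\section{The problem of the coherent diagonal}\label{sec:problem}

\subsection{Metric trees}
Let $I$ be a nonempty finite set. An \emph{$I$-tree} is a rooted tree, with no planar structure, whose leaves are labelled by $I$ and whose vertices have at least two inputs. We draw the root at the bottom. Let $E(T)$ be the set of inner edges of $T$, and set
\[
\square_T:=[0,\tfrac{\pi}{2}]^{E(T)}\ ,\quad\text{with coordinates }(\theta_e)_{e\in E(T)}\ .
\]
The facet $\theta_e=0$ is the cube $\square_{T/e}$ of the contracted tree. The facet $\theta_e=\frac\pi2$ is $\square_{T'}\times\square_{T''}$, where $T=T'\circ_eT''$ is cut along $e$. Gluing the cubes along the facets of the first kind gives a contractible space $W(I)$. Under grafting, these spaces form the Boardman--Vogt resolution of the commutative operad \cite{BV}.

\begin{definition}[$W$-algebra]
A \emph{$W$-algebra} is a complex $C$ equipped with chain maps
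\[
\mu_T\ :\ C^{\otimes I}\to\Omega(\square_T)\otimes C\ ,
\]
one for each $I$-tree $T$. They are required to be natural under bijections of $I$, to be the identity for the trivial tree, and to satisfy
\[
\mu_T|_{\theta_e=0}=\mu_{T/e}\qquad\text{and}\qquad \mu_T|_{\theta_e=\pi/2}=\mu_{T'}\circ_e\mu_{T''}\ .
\]
A \emph{$W$-coalgebra} is defined dually, with maps $\Delta_T:C\to\Omega(\square_T)\otimes C^{\otimes I}$. Morphisms are the chain maps which commute with all these operations.
\end{definition}

Whenever we compose or multiply such operations, we multiply their coefficients in the algebra of forms. The operation of the corolla with $I=\{1,2\}$ is a strictly commutative product.

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}
\item The $W$-algebras form a symmetric monoidal category, and so do the $W$-coalgebras. Linear duality exchanges the finite dimensional ones.
\item Every $W$-algebra is naturally a $\Ci$-algebra. Its operation $m_k$ is the signed sum of the integrals $\int_{\square_T}\mu_T$ over the planar binary trees with $k$ leaves.
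\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item Define $\mu_T^{C\otimes D}$ as $\mu_T^C\otimes\mu_T^D$ followed by the wedge product of $\Omega(\square_T)$. The axioms hold because the wedge product is associative, is commutative, and commutes with restrictions.
\item By the Stokes formula, integration over the cubes makes $C$ an algebra over the cellular chains of $W$. This operad is the bar-cobar resolution of $\Com$, see \cite{BM}. It contains the Koszul resolution $\Ci$, whose generators are the stated sums of binary trees \cite[Chapter~6]{LV}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The category of Euclidean polytopes}
The normal cone $N_P(F)$, or $N(F)$, of a face $F$ of a polytope $P\subset V$ consists of the vectors of $V$ whose scalar product attains its maximum over $P$ at every point of $F$. It spans $V_F^\perp$. By the normal fan of $P$ we mean the fan which these cones induce on $V_P$.

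\begin{definition}[The category $\Poly$]
The objects of $\Poly$ are the polytopes in Euclidean spaces, and their finite disjoint unions. A morphism between polytopes $P\to Q$ is a face $G$ of $Q$ together with an isometry $V_P\to V_G$ which carries the normal fan of $P$ to that of $G$. The orthogonal product makes $\Poly$ a symmetric monoidal category.
\end{definition}

A morphism identifies the faces of $P$, and their orientations, with those of $G$. So the cellular chains $C_*$ form a strong symmetric monoidal functor on $\Poly$.

Here is our source of examples. Let $\Gamma$ be a connected graph with vertex set $S$. A \emph{tube} is a nonempty subset of $S$ which induces a connected subgraph. The \emph{graph associahedron} $P_\Gamma\subset\RR^S$ is the Minkowski sum of the coordinate simplices $\mathrm{conv}\{e_i\mid i\in s\}$ over all the tubes $s$, see \cite{CD,Po}. Its facets correspond to the proper tubes $t$. We write $\Gamma|t$ for the induced subgraph, and $\Gamma/t$ for the graph on $S\setminus t$ whose tubes are the nonempty sets $s\setminus t$.

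\begin{lemma}\label{lem:graph}
The identification $\RR^t\times\RR^{S\setminus t}=\RR^S$ defines a morphism $P_{\Gamma|t}\times P_{\Gamma/t}\to P_\Gamma$ onto the facet $t$. Isomorphisms of graphs define isomorphisms in $\Poly$.
\end{lemma}

\begin{proof}
The facet $t$ minimizes $\sum_{i\in t}x_i$. It is therefore the sum of the simplices of the tubes $s\subset t$ and of the simplices of the sets $s\setminus t$, for $s\not\subset t$. The normal fan of a Minkowski sum does not depend on the multiplicities of the summands. The last claim holds because permutations of coordinates are isometries.
\end{proof}

All these morphisms merely relabel coordinates, so two composites which land on the same face with the same labels are equal. Consider the path formed by the $n-1$ gaps between $n$ letters. Its polytope is Loday's associahedron $K_n$, up to translation \cite{Po}. Thus the associahedra form a nonsymmetric operad in $\Poly$, whose cellular chains are the operad $\Ai$, see \cite{MTTV}.

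\subsection{The problem}
We solve the following problem.

\begin{problem}\leavevmode
\begin{enumerate}
\item Lift $C_*$ to a strong symmetric monoidal functor from $\Poly$ to $W$-coalgebras.
\item Give a closed formula for the operations $\Delta_T$.
\end{enumerate}
\end{problem}

A solution provides, for every operad in $\Poly$, a tensor product together with its coherences. We work dually, with cochains, which we represent by normal cones.

\section{Canonical products of polyhedral cones}\label{sec:cones}

\subsection{Polyhedral currents}
A \emph{current} is a differential form whose coefficients are distributions. Let $\sigma\subset V$ be a co-oriented polyhedral cone of codimension $j$, not necessarily pointed. Choose orthonormal coordinates in which $\sigma$ spans $\{x_1=\cdots=x_j=0\}$ and $dx_1\wedge\cdots\wedge dx_j$ is positive, and set
\[
[\sigma]:=\mathbf{1}_\sigma\,\delta(x_1)\cdots\delta(x_j)\,dx_1\wedge\cdots\wedge dx_j\ .
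\]
These currents span a complex $\cK(V)$. Its top degree is spanned by the current $\delta_0$ of the origin. The complexes $\cK(V)$ are stable under pull-backs along linear surjections and under the exterior product $\boxtimes:\cK(V)\otimes\cK(V')\to\cK(V\oplus V')$.

The \emph{tangent cone} of $R\in\cK(V)$ at $n\in V$ is
\[
R_n:=\lim_{\lambda\to+\infty}R(\,\cdot+\lambda n)\ .
\]
We have $[\sigma]_n=[\sigma+\RR n]$ if $n\in\sigma$, and $[\sigma]_n=0$ otherwise. The currents $R$ and $R_n$ agree near $n$.

Currents cannot be multiplied. We will smooth them, multiply the resulting forms, and return to cones by looking from far away. The next definition singles out a class of forms for which this last step can be controlled in families.

\subsection{Gaussian forms}

\begin{definition}[Gaussian form]
A \emph{Gaussian datum} $(\sigma,L)$ consists of an oriented polyhedral cone $\sigma$ in a vector space $U$ and of linear maps $L_b:V\times U\to Z$, with values in an oriented Euclidean space and depending smoothly on a parameter $b$, such that
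\begin{enumerate}
\item the cone $K:=\{(x,a)\in V\times\sigma\mid L_b(x,a)=0\}$ does not depend on $b$,
\item the projection $\rho:V\times U\to V$ is injective on $K$.
\end{enumerate}
We view $L$ as a map of the variables $(b,x,a)$, and we integrate over the variable $a$ to get the form
\[
\langle\sigma,L\rangle:=\int_\sigma L^*\gamma\ .
\]
A \emph{Gaussian form} is a form on $B\times V$ which, over a neighborhood of each point of $B$, is a finite sum of terms $\beta\wedge\langle\sigma,L\rangle$, where $\beta$ is a form on $B$. We denote their space by $\cG_B(V)$.
\end{definition}

The convergence of these integrals, and of all the later ones, rests on the following subdivision.

\begin{lemma}\label{lem:subdivision}
The cone $V\times\sigma$ can be subdivided into finitely many cones $\tau=\tau'\oplus\tau''$ such that $\tau''\subset K$ and such that, locally uniformly in $b$,
\[
|L_b(p)|\geq c|p|\quad\text{and}\quad|\rho(q)|\geq c|q|\qquad\text{for }p\in\tau',\ q\in\tau''\ ,
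\]
with $c>0$.
\end{lemma}

\begin{proof}
Fix $b_0$. Cut $V\times\sigma$ by the zero sets of the coordinates of $L_{b_0}$, and refine the result into simplicial cones $\tau$. Each coordinate of $L_{b_0}$ has a constant sign on $\tau$, so $\tau'':=\tau\cap K$ is a face of $\tau$. Let $\tau'$ be the opposite face. By Condition~(1), no $L_b$ vanishes on $\tau'\setminus0$. By Condition~(2), the map $\rho$ does not vanish on $\tau''\setminus0$. The estimates follow by compactness.
\end{proof}

Since $L_b(p+q)=L_b(p)$, we obtain $|a|\leq C\big(|x|+|L_b(x,a)|\big)$ on $V\times\sigma$. So the integral $\langle\sigma,L\rangle$ converges with all its derivatives, and Gaussian forms are smooth. Moreover, the restriction of $L^*\gamma$ to $B\times\tau'\times\tau''$ is pulled back from $B\times\tau'$. As currents, we have
\begin{equation}\label{eq:pieces}
\langle\sigma,L\rangle=\sum_\tau\pm\big(\rho(p)+\rho(q)\big)_*\,L^*\gamma\ .
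\end{equation}
Here the sum runs over the maximal cones, and $(f)_*$ denotes the push-forward over $B$ along the map $f:\tau'\times\tau''\to V$. These signs depend only on the orientations. They stay the same in all the formulas that we deduce from~\eqref{eq:pieces}.

\begin{lemma}\label{lem:algebra}
The space $\cG_B(V)$ is a differential graded $\Omega(B)$-subalgebra of $\Omega(B\times V)$. Gaussian forms are stable under pull-backs along smooth maps $B'\to B$ and along linear surjections $V'\to V$. Hence they are stable under exterior products over $B$.
\end{lemma}

\begin{proof}
The form $L^*\gamma$ is closed, so $d\langle\sigma,L\rangle$ is a signed sum of the forms attached to the facets of $\sigma$. Up to sign, the wedge product of $\langle\sigma,L\rangle$ and $\langle\sigma',L'\rangle$ is given by the cone $\sigma\times\sigma'$ and the map $(x,a,a')\mapsto(L(x,a),L'(x,a'))$. Pull-backs amount to composing $L$ with the given map. Conditions~(1) and~(2) are preserved in each case.
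\end{proof}

\subsection{Smoothing and scaling}
We define the \emph{smoothing} of a current by averaging its translates:
\[
\iota(R):=\EE\big[R(\,\cdot-\xi)\big]\ .
\]
We have $\iota[\sigma]=\pm\langle\sigma,L\rangle$ with $L(x,a)=x-a$. So $\iota$ extends to an $\Omega(B)$-linear chain map $\Omega(B)\otimes\cK(V)\to\cG_B(V)$.

For $\lambda>0$, let $\alpha^\lambda$ be the pull-back of a form $\alpha$ along $x\mapsto x/\lambda$. The limits below are taken after integration against a compactly supported test form on $V$, in the smooth topology of $\Omega(B)$.

\begin{proposition}\label{prop:scaling}
For every $\alpha\in\cG_B(V)$, the \emph{scaling limit} $\scl(\alpha):=\lim_{\lambda\to0}\alpha^\lambda$ exists and lies in $\Omega(B)\otimes\cK(V)$. It has the following properties.
\begin{enumerate}
\item It is an $\Omega(B)$-linear chain map. It commutes with the pull-backs and the exterior products of Lemma~\ref{lem:algebra}.
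\item It satisfies $\scl\circ\,\iota=\id$.
\item The component of $\scl(\alpha)$ of top degree in $V$ is $\big(\int_V\alpha\big)\,\delta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\alpha=\langle\sigma,L\rangle$. Apply the dilation to~\eqref{eq:pieces} and substitute $q/\lambda$ for $q$. This does not affect the form $L^*\gamma$, so
\[
\alpha^\lambda=\sum_\tau\pm\big(\lambda\rho(p)+\rho(q)\big)_*\,L^*\gamma\ .
\]
On the support of a test form we have $|q|\leq C(1+|p|)$ for all $\lambda\leq1$, while $L^*\gamma$ and its derivatives have Gaussian decay in $p$. By dominated convergence,
\begin{equation}\label{eq:sc}
\scl(\alpha)=\sum_\tau\pm\big(\rho(q)\big)_*\,L^*\gamma=\sum_\tau\pm\Big(\int_{\tau'}L^*\gamma\Big)\otimes[\rho(\tau'')]\ .
\end{equation}
Since $B$ is compact, only finitely many cones occur globally.

The operations of Point~(1) commute with dilations and with limits; for exterior products, it is enough to use test forms which are products. Point~(2) follows from $\iota(R)^\lambda=\EE[R(\,\cdot-\lambda\xi)]$. For Point~(3), notice that the terms of \eqref{eq:pieces} and \eqref{eq:sc} with $\tau''\neq0$ vanish on test functions, since $L^*\gamma$ does not involve $dq$. Each of the other terms has the same integral over $V$ in the two formulas.
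\end{proof}

\subsection{The homotopy}
For $\alpha\in\cG_B(V)$, we define a form on $B\times[0,\frac\pi2)\times V$ by
\[
\Phi(\alpha):=\EE\big[H_\xi^*\alpha\big]\ ,\qquad H_\xi(\theta,x):=\frac{x-\sin\theta\ \xi}{\cos\theta}\ .
\]
The pull-back includes the terms in $d\theta$. Being an average of pull-backs, $\Phi$ is an $\Omega(B)$-linear chain map. The key point is that it extends smoothly to the value $\theta=\frac\pi2$, where $H_\xi$ is not defined.

\begin{proposition}\label{prop:homotopy}
The form $\Phi(\alpha)$ extends to a Gaussian form over $B\times[0,\frac\pi2]$. It satisfies
\[
\Phi(\alpha)|_{\theta=0}=\alpha\ ,\qquad\Phi(\alpha)|_{\theta=\pi/2}=\iota\scl(\alpha)\ ,\qquad\scl\Phi(\alpha)=\scl(\alpha)\ .
\]
Moreover, the maps $\iota$ and $\Phi$ commute with isometries, with pull-backs in $B$, with exterior products, and with pull-backs along orthogonal projections.
\end{proposition}

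\begin{proof}
Let $\alpha=\langle\sigma,L\rangle$. We give one presentation of $\Phi(\alpha)$ for $\theta<\frac\pi2$ and another for $\theta>0$.

For $\theta<\frac\pi2$, write the expectation as an integral against $\gamma(\xi)$ and substitute $a/\cos\theta$ for $a$. This gives
\begin{equation}\label{eq:first}
\Phi(\alpha)=\pm\langle V\times\sigma,\widetilde L\rangle\ ,\qquad\widetilde L(x,\xi,a):=\Big(\xi\,,\ \frac{L_b(x-\sin\theta\ \xi,\,a)}{\cos\theta}\Big)\ .
\end{equation}
The zero cone of $\widetilde L$ is defined by $\xi=0$ and $(x,a)\in K$, so this is a Gaussian datum.

The inverse of $H_\xi(\theta,\cdot)$ is $y\mapsto\cos\theta\ y+\sin\theta\ \xi$. Hence $\Phi(\alpha)$ is the push-forward of $\alpha\wedge\gamma(\xi)$ along this map. Insert~\eqref{eq:pieces} and substitute $q/\cos\theta$ for $q$. For $0<\theta<\frac\pi2$, we get
\begin{equation}\label{eq:second}
\Phi(\alpha)=\sum_\tau\pm\big(\cos\theta\ \rho(p)+\rho(q)+\sin\theta\ \xi\big)_*\big(L^*\gamma\wedge\gamma(\xi)\big)\ .
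\end{equation}
Solving for $\xi$, we see that the term of $\tau$ is $\pm\langle\tau'\times\tau'',\widehat L\rangle$, where
\[
\widehat L(x,p,q):=\Big(L_b(p)\,,\ \frac{x-\cos\theta\ \rho(p)-\rho(q)}{\sin\theta}\Big)\ .
\]
This family is smooth for $0<\theta\leq\frac\pi2$. Its zero cone is defined by $p=0$ and $x=\rho(q)$, so it is again a Gaussian datum. This proves the extension.

The value at $\theta=0$ is clear. At $\theta=\frac\pi2$, the map in~\eqref{eq:second} becomes $\rho(q)+\xi$, and the comparison with~\eqref{eq:sc} gives $\iota\scl(\alpha)$. The form $\Phi(\alpha)^\lambda$ is given by~\eqref{eq:second} with the map $\lambda\cos\theta\,\rho(p)+\rho(q)+\lambda\sin\theta\,\xi$, which tends to $\rho(q)$. Since $\gamma(\xi)$ has total mass $1$, the limit is $\scl(\alpha)$. This holds for $\theta>0$, hence everywhere by continuity.

The law of $\xi$ is invariant under isometries, and the components of a standard Gaussian vector of $V\oplus V'$ are independent standard Gaussian vectors. This gives the compatibility with isometries and with exterior products for $\theta<\frac\pi2$, hence everywhere by continuity. The compatibility with pull-backs in $B$ is obtained in the same way. A pull-back along an orthogonal projection is an exterior product with the function $1$, which is fixed by $\iota$ and $\Phi$.
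\end{proof}

\subsection{Tangent cones}
The next statement will give the compatibility with faces.

\begin{proposition}\label{prop:tangent}
Let $n\in V$ and $\alpha\in\cG_B(V)$. The limit $\alpha_n:=\lim_{\lambda\to+\infty}\alpha(\,\cdot+\lambda n)$ exists and is a Gaussian form. The map $\alpha\mapsto\alpha_n$ is a morphism of $\Omega(B)$-algebras, and
\[
(\iota R)_n=\iota(R_n)\ ,\qquad(\Phi\alpha)_n=\Phi(\alpha_n)\ ,\qquad(\scl\alpha)_n=\scl(\alpha_n)\ .
\]
\end{proposition}

\begin{proof}
Let $\alpha=\langle\sigma,L\rangle$. We first compute $\alpha_n$.

Suppose that $n\notin\rho(K)$. Pair the translate of~\eqref{eq:pieces} with a test form. On the domain of integration, $\rho(p)+\rho(q)$ stays at a bounded distance from $\lambda n$, while $\rho(q)$ lies in the closed cone $\rho(K)$. So $|p|\geq c'\lambda-C$ and $|q|\leq C(1+\lambda+|p|)$, and the Gaussian decay in $p$ gives $\alpha_n=0$.

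Suppose now that $k=(n,a_n)$ lies in $K$. Since $L_b(k)=0$ for every $b$, translating $a$ by $\lambda a_n$ gives
\[
\alpha(\,\cdot+\lambda n)=\int_{\sigma-\lambda a_n}L^*\gamma\ .
\]
The domains increase to the tangent cone $\sigma+\RR a_n$. The zero cone of $L$ on $V\times(\sigma+\RR a_n)$ is $K+\RR k$, because adding a large multiple of $k$ brings any point back into $V\times\sigma$. The same remark shows that $\rho$ is injective on it. So we have a Gaussian datum and, by dominated convergence,
\begin{equation}\label{eq:tangent}
\alpha_n=\langle\sigma+\RR a_n,L\rangle\ .
\end{equation}

The tangent cone of a product of cones is the product of their tangent cones, so this description is multiplicative. Applied to the datum of $\iota[\sigma]$, it gives the first identity. Applied to the datum~\eqref{eq:first}, it gives the second identity for $\theta<\frac\pi2$, and both sides are continuous in $\theta$.

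For the third identity, both sides vanish if $n\notin\rho(K)$, by~\eqref{eq:sc}. Otherwise, the cone $V\times(\sigma+\RR a_n)$ is subdivided by the cones $\tau'\oplus(\tau''+\RR k)$ with $k\in\tau''$. This subdivision has the properties of Lemma~\ref{lem:subdivision}. So~\eqref{eq:sc} applies to~\eqref{eq:tangent}, and it replaces each $[\rho(\tau'')]$ by its tangent cone at $n$.
\end{proof}

\subsection{The products}
Let $T$ be a nontrivial $I$-tree and let $R_i\in\cK(V)$, for $i\in I$. We define a Gaussian form $\Psi_T(R)$ over $\square_T$ by induction. It is the wedge product of one factor for each input of the lowest vertex of $T$:
\begin{itemize}
\item[$\diamond$] the factor $\iota(R_i)$, if this input is the leaf $i$;
\item[$\diamond$] the factor $\Phi(\Psi_S(R))$ with parameter $\theta_e$, if this input is an inner edge $e$ carrying the subtree $S$.
\end{itemize}
The Koszul rule makes this independent of the order of the factors. We set
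\[
\mu_T(R):=\scl\Psi_T(R)\ \in\ \Omega(\square_T)\otimes\cK(V)\ .
\]

\begin{theorem}\label{thm:cones}\leavevmode
\begin{enumerate}
\item The maps $\mu_T$ make $\cK(V)$ a $W$-algebra.
\item Isometries, exterior products, pull-backs along orthogonal projections, and tangent cones are morphisms of $W$-algebras.
\item Suppose that each $R_i$ is pulled back along the orthogonal projection onto a subspace $V_i$, and that the $V_i$ are in direct sum. Then $\mu_T(R)$ is constant on $\square_T$ and equal to $\bigwedge_iR_i$.
\end{enumerate}
\end{theorem}

\begin{proof}\leavevmode
\begin{enumerate}
\item Each $\mu_T$ is a composite of chain maps, and its definition uses no order on $I$. On the facet $\theta_e=0$, the operator $\Phi$ of the edge $e$ is the identity. The associativity of the wedge product then gives $\mu_{T/e}$. On the facet $\theta_e=\frac\pi2$, the factor attached to $e$ becomes $\iota\scl\Psi_{T''}=\iota\mu_{T''}$. All the maps applied afterwards are linear over the forms on $\square_{T''}$, so we obtain $\mu_{T'}\circ_e\mu_{T''}$.
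\item These operations commute with wedge products and with $\iota$, $\Phi$ and $\scl$, by Propositions~\ref{prop:scaling}, \ref{prop:homotopy} and~\ref{prop:tangent}.
\item We prove by induction that $\Psi_T(R)$ is pulled back from a Gaussian form on $\sum_iV_i$ and that its scaling limit is $\bigwedge_iR_i$. The maps $\iota$ and $\Phi$ commute with pull-backs along orthogonal projections, and they do not change scaling limits. A wedge product of forms pulled back from subspaces in direct sum is the pull-back of their exterior product along a linear surjection. So $\scl$ is multiplicative on it, by Point~(1) of Proposition~\ref{prop:scaling}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Intersection of polyhedral chains}
Let $M$ be a flat Riemannian manifold. A current $R$ on $M$ is a \emph{polyhedral chain} if, in normal coordinates near each point $x$, it agrees with an element $R_x$ of $\cK(T_xM)$. Chains $R_i$ are in \emph{general position} if, at each point $x$, the cones $R_{i,x}$ satisfy the hypothesis of Point~(3) of Theorem~\ref{thm:cones}. This is the case when their strata meet transversally.

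\begin{theorem}\label{thm:intersection}
The polyhedral chains of a flat manifold form a $\Ci$-algebra, naturally under local isometries. The chain $m_k(R_1,\ldots,R_k)$ is supported in the intersection of the supports of the $R_i$, and its germ at a point depends only on their germs. On chains in general position, $m_2$ is the usual intersection product and $m_k$ vanishes for $k\geq3$.
\end{theorem}

\begin{proof}
Define $m_k(R_1,\ldots,R_k)$ near $x$ as $m_k(R_{1,x},\ldots,R_{k,x})$, using Theorem~\ref{thm:cones} and Lemma~\ref{lem:W}. If $y=x+n$ is close to $x$, then $R_{i,y}=(R_{i,x})_n$. Since tangent cones are morphisms, the definitions near $x$ and near $y$ agree. The $\Ci$-relations, the naturality and the statement on supports can be checked pointwise. The last assertion follows from Point~(3) of Theorem~\ref{thm:cones}, since a function has integral zero over a cube of positive dimension.
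\end{proof}

\section{Operad structure and tensor products}\label{sec:operad}

\subsection{Normal fans}
Let $P\subset V$ be a polytope. An orientation of a face $F$ is a co-orientation of $N(F)$, and the current $[N(F)]$ has degree $\dim F$. Let $\cC(P)\subset\cK(V)$ be the span of these currents. The facets of $N(F)$ are the cones $N(F')$ of the faces $F'$ which cover $F$, and $N(F)$ lies on the side of the outer normal of $F$ in $F'$. So the coefficients of $d[N(F)]$ are the incidence numbers of $P$, and $\cC(P)$ is the complex of cellular cochains.

Under this identification, the exterior product is the K\"unneth isomorphism. If $n$ lies in the relative interior of $N(G)$, then
\begin{equation}\label{eq:face}
[N_P(F)]_n=[N_G(F)]\ \text{ if }F\subset G\ ,\qquad[N_P(F)]_n=0\ \text{ otherwise}\ .
\end{equation}
So the tangent cone at $n$ is the restriction of cochains to the face $G$.

\begin{lemma}\label{lem:criterion}
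A current $R\in\cK(V)$ lies in $\cC(P)$ if and only if, for every face $G$ and every $n$ in the relative interior of $N(G)$, the current $R_n$ is pulled back from $\cK(V_G)$ along the orthogonal projection.
\end{lemma}

\begin{proof}
The condition is necessary by~\eqref{eq:face}. Conversely, let $R$ satisfy it and have degree $j$. If $\dim G<j$, then $\cK(V_G)$ vanishes in degree $j$, so $R$ vanishes near $n$. If $\dim G=j$, then $R_n$ is the pull-back of a multiple of $\delta_0$, so $R=c_G[N(G)]$ near $n$. The scalar $c_G$ is locally constant on the relative interior of $N(G)$, hence constant. The difference $R-\sum_{\dim G=j}c_G[N(G)]$ is a combination of cones of codimension $j$, and it is supported on cones of larger codimension. It is therefore zero.
\end{proof}

\begin{theorem}\label{thm:polytopes}
The complex $\cC(P)$ is a sub-$W$-algebra of $\cK(V)$. Dually, the cellular chains define a strong symmetric monoidal functor from $\Poly$ to $W$-coalgebras.
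\end{theorem}

\begin{proof}
Let $R_i\in\cC(P)$, and write $\mu_T(R)=\sum_l\beta_l\otimes S_l$ with linearly independent forms $\beta_l$. Let $n$ lie in the relative interior of $N(G)$. The currents $(R_i)_n$ are pulled back from $V_G$. By Point~(2) of Theorem~\ref{thm:cones}, so is $\mu_T(R)_n=\mu_T\big(((R_i)_n)_{i\in I}\big)$, and hence so is each $(S_l)_n$. Lemma~\ref{lem:criterion} shows that $S_l\in\cC(P)$.

The structure does not depend on the ambient space, since the pull-back from $V_P$ to $V$ is a morphism. On cochains, a morphism of $\Poly$ is the composite of a tangent cone and an isometry, and the K\"unneth isomorphism is the exterior product. All of these are morphisms of $W$-algebras by Theorem~\ref{thm:cones}. We conclude by duality, sending disjoint unions to direct sums.
\end{proof}

\begin{corollary}\label{cor:complex}
Let $X$ be a finite complex of Euclidean polytopes glued along isometries of faces. The cellular cochains of $X$ form a $\Ci$-algebra, which is natural under isometries and under restriction to subcomplexes.
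\end{corollary}

\begin{proof}
These cochains are the limit of the $W$-algebras $\cC(P)$ over the cells of $X$.
\end{proof}

\begin{remark}
If the normal fan of $P$ refines that of $Q$, then $\cC(Q)$ is a sub-$W$-algebra of $\cC(P)$. So the cellular projection onto a Minkowski summand, such as the one from the permutohedra to the associahedra, strictly preserves the whole structure.
\end{remark}

\subsection{Tensor products}
Let $\cP$ be the cellular chains of an operad in $\Poly$, which may be colored, and symmetric or not. A \emph{$\cP$-algebra over $B$} is a complex $A$ with a morphism of operads $\cP\to\Omega(B)\otimes\End_A$. When $B$ is a point, this is an ordinary algebra. In general it is a family of algebra structures, together with the homotopies which relate them.

\begin{theorem}\label{thm:tensor}
The operad $\cP$ is an operad in $W$-coalgebras. Consequently, for every $I$-tree $T$, every smooth map $\tau:B\to\square_T$, and all $\cP$-algebras $(A_i)_{i\in I}$ over $B$, the complex $\bigotimes_iA_i$ carries a structure of $\cP$-algebra over $B$, denoted by $\bigotimes_\tau A_i$. It has the following properties.
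\begin{enumerate}
\item It is natural under strict morphisms and under pull-backs in $B$.
\item Every bijection of the set $I$ induces a strict isomorphism.
\item If $\tau$ takes its values in the facet $\theta_e=0$, it is the structure attached to $T/e$.
\item If $\tau=(\tau',\tau'')$ takes its values in the facet $\theta_e=\frac\pi2$, it is the iterated product obtained by inserting $\bigotimes_{\tau''}$ into the input $e$ of $\bigotimes_{\tau'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A strong symmetric monoidal functor preserves operads, so the first claim follows from Theorem~\ref{thm:polytopes}. It means that each $\Delta_T$ is a morphism of operads $\cP\to\Omega(\square_T)\otimes\cP^{\otimes I}$, where the tensor power is taken arity by arity. The required structure is the composite
\[
\cP\xrightarrow{\ \tau^*\Delta_T\ }\Omega(B)\otimes\cP^{\otimes I}\longrightarrow\Omega(B)\otimes\bigotimes_i\End_{A_i}\longrightarrow\Omega(B)\otimes\End_{\bigotimes_iA_i}\ .
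\]
The second arrow is a morphism of operads because $\Omega(B)$ is commutative. Point~(1) is clear, and Points~(2), (3) and~(4) are the axioms of a $W$-coalgebra.
\end{proof}

In other words, the operad $W$, whose spaces are contractible, acts on families of $\cP$-algebras. This is the sense in which the tensor product is commutative and associative up to all higher homotopies.

\begin{corollary}\label{cor:Ainfty}
Every finite nonempty family $(A_i)_{i\in I}$ of $\Ai$-algebras has a canonical tensor product, on which permutations of the factors act by strict isomorphisms. Its product $m_2$ is the tensor product of the products. It is joined to each iterated tensor product by a canonical $\infty$-isomorphism whose first component is the identity.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tensor} to the associahedra and to the corolla. The polytope $K_2$ is a point, which gives the claim on $m_2$. An iterated product is the value at the vertex $(\frac\pi2,\ldots,\frac\pi2)$ of a cube $\square_T$, and the main diagonal of this cube joins it to the corolla. Along this segment, the bar differential has the form $m(\theta)+d\theta\,h(\theta)$. The structure equation says that $m'$ is the commutator of $h$ and $m$. The coderivation $h$ has no component of arity $1$, so its flow is given in each arity by finitely many iterated integrals. This flow is the required $\infty$-isomorphism.
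\end{proof}

\subsection{Traces and homotopy operads}
The invariance under isometries allows us to treat structures whose generating operations have symmetries.

A \emph{homotopy trace} on an $\Ai$-algebra $A$ is a cocycle $(\tr_n:A^{\otimes n}\to\RR)_{n\geq1}$ of Connes' cyclic complex. Equivalently, it is a morphism of right $\Ai$-modules from the cellular chains of the cyclohedra to the multilinear forms on $A$, invariant under rotations \cite{Ma}. It is a \emph{Calabi--Yau structure} when $\tr_1\circ\,m_2$ induces a perfect pairing on the finite dimensional cohomology of $A$.

A \emph{homotopy operad} has one operation for each rooted tree. These operations are equivariant under isomorphisms of trees, and their relations are indexed by subtrees \cite{vdL}. The relations are the boundary formulas of the operahedra \cite{LA,BMO}.

\begin{corollary}\label{cor:families}
Theorem~\ref{thm:tensor} holds for $\Ai$-algebras equipped with a homotopy trace, and for symmetric homotopy operads. The tensor product of Calabi--Yau structures is a Calabi--Yau structure.
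\end{corollary}

\begin{proof}
The cyclohedron with $n$ inputs is the graph associahedron of the cycle formed by the $n$ gaps between the inputs. A proper tube is a path, and the corresponding quotient is a shorter cycle. So Lemma~\ref{lem:graph} makes the cyclohedra a right module over the associahedra in $\Poly$, on which the rotations act by automorphisms. The proof of Theorem~\ref{thm:tensor} applies to this module. The cyclohedron with one input is a point, so the new $\tr_1$ is the tensor product of the old ones, which gives the last claim.

The operahedron of a tree is the graph associahedron of the adjacency graph of its inner edges. Tubes correspond to subtrees, quotients correspond to contractions, and isomorphisms of trees induce isomorphisms of graphs. By Lemma~\ref{lem:graph} and Theorem~\ref{thm:polytopes}, the maps $\Delta_T$ commute with all of these, and the same proof applies.
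\end{proof}

A K\"unneth theorem for the cyclic homology of $\Ai$-algebras is proved by other means in \cite{Az}. We close this section by showing that strict symmetry forces characteristic zero.

\begin{proposition}\label{prop:char}
Suppose that, over a commutative ring, there is a morphism of operads $\Ai\to\Ai^{\otimes k}$ which sends $m_2$ to $m_2^{\otimes k}$ and which is invariant under the cyclic permutation of the factors. Then $k$ is invertible in this ring.
\end{proposition}

\begin{proof}
Write $\partial m_3=a-b$, where $a$ and $b$ are the two vertices of $K_3$. In the image of $m_3$, let $c_i$ be the coefficient of the tensor which has $m_3$ in position $i$ and $a$ elsewhere. The boundary of this image is $a^{\otimes k}-b^{\otimes k}$, and the coefficient of $a^{\otimes k}$ gives $c_1+\cdots+c_k=1$. The invariance makes all the $c_i$ equal.
\end{proof}

\section{The Gaussian formula}\label{sec:formula}

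Let $P$ be an oriented polytope of dimension $d$, and let $V=V_P$. A family $F=(F_i)_{i\in I}$ of oriented faces is \emph{spanning} if $\sum_iV_{F_i}=V$. Its \emph{excess} is $\sum_i\dim F_i-d$. We consider the cone of displacements
\[
D(F):=\Big\{v\in V^I\ \Big|\ \bigcap_{i\in I}\big(N(F_i)+v_i\big)\neq\emptyset\Big\}\ .
\]
A point $v$ lies in $D(F)$ if and only if $\prod_iF_i$ minimizes the linear form $v$ in the fibers of the barycenter map $P^I\to P$. So $D(F)$ is a union of cones of the normal fan of the fiber polytope of this map.

The cone $D(F)$ is the projection to $V^I$ of the cone $\{(v,x)\mid x-v_i\in N(F_i)\text{ for all }i\}$. This projection is injective if and only if $F$ is spanning. In that case the codimension of $D(F)$ is the excess of $F$, and we co-orient it by the identity
\begin{equation}\label{eq:D}
[D(F)]=\int_{x\in V}\ \bigwedge_{i\in I}(x-v_i)^*[N(F_i)]\ .
\end{equation}
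When $F$ is not spanning, the integrand has no component of top degree in $x$, so the right-hand side is zero.

Let $T$ be a nontrivial $I$-tree. We attach a Gaussian vector $\xi_e\in V$ to each leaf and to each inner edge, and we set $\theta_e:=\frac\pi2$ for the leaves. We define a random map $v:\square_T\to V^I$ by
\[
v_i(\theta):=\sum_{e}\Big(\prod_{e'\text{ below }e}\cos\theta_{e'}\Big)\sin\theta_e\ \xi_e\ ,
\]
where $e$ runs over the leaf $i$ and the inner edges below it. Each $v_i(\theta)$ is a standard Gaussian vector. The leaves above an inner edge $e$ cluster together as $\theta_e$ tends to $\frac\pi2$.

When all the inner angles are less than $\frac\pi2$, the map $v$ is a submersion in the variables $\xi$. We can then pull back a current along $v$ and integrate it against the Gaussian measure. We denote the resulting form in the variables $\theta$ by $\EE[v^*(-)]$.

\begin{theorem}[Gaussian formula]\label{thm:formula}
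The coefficient of the top cell in the product $\mu_T\big(([N(F_i)])_{i\in I}\big)$ is $\EE\big[v^*[D(F)]\big]$ if $F$ is spanning, and it is zero otherwise. Dually, with the signs of the Koszul rule,
\[
\Delta_T(P)=\sum_{F\text{ \rm spanning}}\pm\,\EE\big[v^*[D(F)]\big]\otimes\bigotimes_{i\in I}F_i\ .
\]
The coefficient of $F$ has degree equal to the excess of $F$, and it extends smoothly to $\square_T$. For the corolla, the formula reads
\[
\Delta_I(P)=\sum_{V=\bigoplus_iV_{F_i}}\Prob\Big(\bigcap_{i\in I}\big(N(F_i)+\xi_i\big)\neq\emptyset\Big)\ \bigotimes_{i\in I}F_i\ ,
\]
where the cells $\prod_iF_i$ are oriented so that the barycenter map preserves the orientation.
\end{theorem}

\begin{proof}
Suppose that all the inner angles are less than $\frac\pi2$, and unfold the definition of $\Psi_T$. Each inner edge $e$ contributes a pull-back along $H_{\xi_e}$, and each leaf contributes a translation by its own Gaussian vector. The composite of these maps, from the root to the leaf $i$, is
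\[
x\ \longmapsto\ \frac{x-v_i(\theta)}{\prod_e\cos\theta_e}\ ,
\]
where the product runs over the inner edges below $i$. The positive denominator does not affect the pull-back of a co-oriented cone. Hence
\[
\Psi_T\big(([N(F_i)])_{i\in I}\big)=\EE\Big[\bigwedge_{i\in I}\big(x-v_i(\theta)\big)^*[N(F_i)]\Big]\ .
\]
The top cell corresponds to $\delta_0$. By Point~(3) of Proposition~\ref{prop:scaling}, its coefficient is the integral of this form over $x\in V$. This integral converges absolutely, so we may integrate in $x$ first, and~\eqref{eq:D} gives the result. The smooth extension to $\square_T$ is part of Theorem~\ref{thm:cones}.

The cube of the corolla is a point, so only the families of excess zero contribute, and $v_i=\xi_i$. For such a family, $[D(F)]$ is the indicator function of $D(F)$ multiplied by the sign of the isomorphism $\bigoplus_iV_{F_i}\to V$.
\end{proof}

Thus $\Delta_I(P)$ is the average of all the tight coherent subdivisions of $P^I\to P$, each one weighted by the exterior angle of the corresponding vertex of the fiber polytope. For two factors, it is the average over the sphere of orientation vectors of the diagonals of \cite{MTTV,LA}. The forms of degree $j$ measure how the random displacement crosses the cones of codimension $j$ of the normal fan of the fiber polytope. So this fan does govern the failure of coassociativity, as anticipated in \cite{MTTV}, and it governs commutativity at the same time.

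\begin{example}\leavevmode
\begin{enumerate}
\item For an interval, we have $V=\RR$. In the coordinate $u$ given by the Gaussian distribution function, the map $\iota$ sends the three normal cones to the Whitney forms $1-u$, $u$ and $du$. The integral of $\Phi$ over $\theta$ is a homotopy between $\id$ and $\iota\scl$. By Proposition~\ref{prop:tangent}, it sends $1$-forms to functions which vanish at both ends, so it is Dupont's homotopy. We recover the $\Ci$-structure of \cite{CG}, whose coefficients are Bernoulli numbers and which is dual to the Lawrence--Sullivan model \cite{LS}.

\item Let $t$ be a planar binary tree with $n$ leaves, viewed as a vertex of $K_n$. Its normal cone consists of the functions on the $n-1$ vertices of $t$ which increase towards the root. The coordinates of $\xi_1-\xi_2$ come in a uniformly random order. So the coefficient of $t\otimes m_n$ in the tensor product of two $\Ai$-algebras is $1/t!$, where $t!$ is the product of the numbers of vertices of the subtrees rooted at the vertices of $t$.

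\item In a polygon, two non-parallel edges whose outer normals make an angle $\varphi$ have coefficient $(\pi-\varphi)/2\pi$. For the pentagon $K_4$, these coefficients are $\frac13$ and $\frac16$. Together with the previous example, this determines the operation $m_4$ of the symmetric tensor product.
\end{enumerate}
\end{example}

\end{document}
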